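\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\noi}{\noindent}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\bF}{\breve F}
\newcommand{\bA}{\breve{\mathbb A}}
\newcommand{\bO}{\breve{\mathbb O}}
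\newcommand{\bU}{\breve U}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\ta}{{}^{\tau}}
\newcommand{\Ell}{{\cE\ell\ell}}

\begin{document}
\title{Twists of moduli spaces of shtukas\\ and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The modular varieties of Drinfeld \cite{Dr} and of Laumon, Rapoport and Stuhler \cite{LRS} are attached to a central simple algebra over a global function field $F$ and to a place of $F$, the pole. Spie{\ss} \cite{Sp} discovered that the pole can be moved to another place, at the cost of changing the algebra and twisting the variety by a modular automorphism. This is a global counterpart of the Cherednik--Drinfeld theorem. We extend it to shtukas for an arbitrary reductive group, and we prove a converse: up to the centre, every twist which respects one unbounded Hecke correspondence arises by moving poles.

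We first say what the converse means in the setting of \cite{Sp}. Let $X/\Fq$ be the curve with function field $F$ and put $k=\overline{\mathbb F}_q$. Let $\cA$ and $\cB$ be locally principal orders in central simple $F$-algebras $A$ and $B$ of dimension $d^2>1$. Assume that $\cA$ has index $d$ at $\infty$ and that $\cB$ has index $d$ at $\fp$, so that the stacks of elliptic sheaves $\Ell^\infty_{\cA}$ and $\Ell^{\fp}_{\cB}$ are defined. By the main theorem of \cite{Sp} they become isomorphic over $X\otimes k$ if $\Disc(\cA)=\Disc(\cB)$ and
\begin{equation}\label{eq:inv}
\sum_x\inv_x(A)\,x+\frac1d\,\infty\ \equiv\ \sum_x\inv_x(B)\,x+\frac1d\,\fp \pmod{{\rm Div}(X)}.
\end{equation}
We show that both conditions are necessary for an isomorphism which commutes with the Hecke correspondence $T_v$ at a single good place $v$. For (\ref{eq:inv}) it is enough to have such an isomorphism between the generic fibres, at arbitrary levels (Corollary \ref{cor:DS}). Without $T_v$ this last assertion is false for every $d$.

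Now let $G$ be any reductive group over $F$. We consider $G$-shtukas with moving legs bounded by cocharacters $\mu=(\mu_1,\dots,\mu_r)$ and with finitely many fixed poles. The poles are described by a basic element $b$ of $G$ over the adeles of $X\otimes k$. It has local invariants $\kappa_x(b)\in\pi_1(G)_{\Gamma_x}$, with sum $\kappa(b)\in\pi_1(G)_{\Gamma_F}$. Our first result (Theorem \ref{thm:twist}) says that these invariants can be redistributed among the places in any way that preserves their sum. This produces an inner form $G'$ with poles $b'$ and, at every level, an isomorphism
\begin{equation}\label{eq:intro}
\Psi:\Sht(G,b,\mu)\stackrel{\sim}{\longrightarrow}\Sht(G',b',\mu),\qquad \Psi^{-1}\circ\Fr'\circ\Psi=w\circ\Fr
\end{equation}
over $k$, where $w$ is an explicit operator of Atkin--Lehner type. The isomorphism holds over the whole space of legs. In particular all poles can be moved to any one prescribed place. We call data related in this way {\it equivalent}.

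Our main result (Theorem \ref{thm:main}) is the converse. Take two data for which $\mu$ is non-trivial on every $F$-simple factor of the adjoint group. Suppose that their generic fibres, at some levels, are isomorphic over $k$ compatibly with one unbounded Hecke correspondence. Alternatively, suppose that their fields of modular functions of level $v^\infty$ are isomorphic over the field of the legs, with no equivariance at all. Then the adjoint data are equivalent, and on adjoint shtukas the isomorphism is (\ref{eq:intro}) followed by a quasi-isogeny. For adjoint groups, and for Drinfeld--Stuhler varieties, we thus obtain a necessary and sufficient condition. No assumption is made on properness, on the rank, or on the characteristic.

Here is the strategy. Theorem \ref{thm:twist} follows \cite{Sp}, with bitorsors in place of invertible Frobenius bimodules. Their existence is a local-global principle due to Kottwitz \cite{Ko2} and, in the language used here, to Hamacher and Kim \cite{HK}. Twisting by a basic element is also used for bundles on the Fargues--Fontaine curve \cite{FS} and on its global analogue \cite{LH}. Fixed poles occur for ${\rm PGL}_2$ in \cite{YZ} and for general groups in \cite{HX}.

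For the converse we have to reconstruct the bitorsor. We first show that the $v$-adic monodromy of a generic shtuka is Zariski dense in the adjoint group (compare \cite{BP} for Drinfeld modules). Pink's theorem on compact subgroups \cite{Pi} then relates the two monodromy groups by isogenies and by embeddings of local fields. The position of the legs forces the embeddings to agree up to Frobenius. The Tate conjecture of Taguchi and Tamagawa \cite{Tag,Tam} descends the relation to $F$, and deformation theory excludes inseparable isogenies. For rank two Drinfeld modules, Pink's results and the Tate conjecture are also combined in \cite{BNS}.

Section 2 treats basic elements, and section 3 the moduli stacks and their twists. Section 4 studies generic shtukas. Section 5 contains the classification and its application to Drinfeld--Stuhler varieties. The appendix proves a rationality lemma.

\paragraph{Notation}
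The curve $X$ is smooth, projective and geometrically connected over $\Fq$, of characteristic $p$. Unadorned products are over $\Fq$. We write $\bF$, $\bA$, $\bO$ for the function field, the adeles and the integral adeles of $\overline X=X\otimes k$, and $\bF_x=F_x\widehat\otimes k$. For a field $K\supseteq\Fq$ let $K^s$ be a separable closure, $\Gamma_K$ the Galois group, and $F_K$ the function field of $X\otimes K$. We put $\Gamma_x=\Gamma_{F_x}$. The $q$-Frobenius of the second factor is $\sigma$, and $\ta\cE$ is the pull-back of $\cE$ under it. For a group element $g$ we put $g_n=g\,\sigma(g)\cdots\sigma^{n-1}(g)$. Reductive groups are connected.

We fix $r\ge1$ and a finite Galois extension $\tilde F\subset F^s$ of $F$ with curve $\tilde X$. We put $Y=\tilde X^r\otimes k$ and let $\eta$ be the scheme of generic points of $Y$. For inner forms of split groups one can take $\tilde F=F$.

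\section{Basic elements}

\subsection{Local theory}

Let $G$ be a reductive group over $F$. Elements $g$ and $h^{-1}g\sigma(h)$ are called $\sigma$-conjugate. As $\sigma$ permutes the factors of $\bF_x$ cyclically, the classes in $G(\bF_x)$ form Kottwitz's set $B(F_x,G)$. An element $g$ is {\it basic} if its Newton point is central, that is, if $\Ad(g)\sigma$ has slope zero on the Lie algebra. We use the following facts (\cite{Ko1,Ko2} and Lang's theorem). They remain valid over any algebraically closed extension of $k$.

\begin{itemize}
\item[(K1)] There is a functorial homomorphism $\kappa_x:G(\bF_x)\to\pi_1(G)_{\Gamma_x}$ which is constant on classes. It maps the set of basic classes bijectively onto $\pi_1(G)_{\Gamma_x}$.
\item[(K2)] Let $\bU_x\subset G(\bF_x)$ be the group of integral points of a smooth affine model with connected fibres. If $g\sigma(\bU_x)g^{-1}=\bU_x$, then every element of $\bU_xg$ is $\sigma$-conjugate to $g$ under $\bU_x$.
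\end{itemize}

\subsection{Global theory}

An element of $G(\bA)$ is basic if all its components are. By (K1) and (K2), two basic elements are $\sigma$-conjugate in $G(\bA)$ if and only if they have the same invariants $\kappa_x$. Almost all of these vanish. We let $\kappa:G(\bA)\to\pi_1(G)_{\Gamma_F}$ be their sum.

\begin{lemma}\label{lem:inner}
If $c\in G(\bF)$ is basic, then $c_n$ is central for all sufficiently divisible $n$. Hence $\sigma_c=\Int(c)\circ\sigma$ defines an inner form $G_c$ of $G$ over $F$.
\end{lemma}

\pf The map $\Ad(c)\sigma$ has slope zero at every place. So it preserves a vector bundle on $\overline X$ with generic fibre $\Lie G\otimes_F\bF$. Choose $m$ such that $c$ and this bundle are defined over ${\mathbb F}_{q^m}$. Then $\Ad(c_m)$ lies in the finite automorphism group of a bundle on $X\otimes{\mathbb F}_{q^m}$. Thus $c_{mj}=c_m^j$ is central for some $j$.\fin

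We identify $G_c$ with $G$ over $\bF$. The two groups have the same homomorphisms $\kappa_x$. The map $g\mapsto gc$ turns $\sigma_c$-conjugacy into $\sigma$-conjugacy and preserves basic elements.

The next result is contained in \cite{Ko2} and \cite{HK}. We recall a proof.

\begin{proposition}\label{prop:lg}
A basic element $e\in G(\bA)$ is $\sigma$-conjugate to an element of $G(\bF)$ if and only if $\kappa(e)=0$.
\end{proposition}

\pf For a torus $T$ put $C(T)=T(\bA)/T(\bF)\,(1-\sigma)T(\bA)$. We claim that $\kappa$ induces an isomorphism $C(T)\cong X_*(T)_{\Gamma_F}$. For $T={\rm Res}_{F'/F}{\mathbb G}_m$ the map $\kappa$ is the degree. The claim then holds because $1-\sigma$ is surjective on unit ideles and on the Jacobian. A surjection of tori whose kernel is a torus is surjective on points in $\bF$ and in $\bA$. So $C$ is right exact, and the claim follows from a presentation of $X_*(T)$ by permutation modules.

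For general $G$, a $z$-extension $\tilde G\to G$ is surjective on $\bF$-points, and $\kappa$ for $\tilde G$ factors through the torus $\tilde G/\tilde G_{\rm der}$. Hence $\kappa$ vanishes on $G(\bF)$.

Conversely let $\kappa(e)=0$. Choose a finite set $S\neq\emptyset$ outside which $\kappa_x(e)=0$. By weak approximation there is a maximal torus $T$ which is elliptic at all $x\in S$. Lift $\kappa_x(e)$ to $\lambda_x\in X_*(T)$ for $x\in S$. After changing one $\lambda_x$ by an element of the coroot lattice, the sum of the $\lambda_x$ vanishes in $X_*(T)_{\Gamma_F}$. By the claim there is a $c\in T(\bF)$ with invariants $\lambda_x$ on $S$ and $0$ elsewhere. It is basic in $G$, on $S$ by ellipticity and elsewhere because its class is trivial. It has the same invariants as $e$.\fin

\begin{definition}\label{def:equiv}
A datum is a triple $(G,b,\mu)$ consisting of a reductive group $G$ over $F$, a basic element $b\in G(\bA)$, and conjugacy classes $\mu=(\mu_1,\dots,\mu_r)$ of cocharacters of $G$ defined over $\tilde F$. A datum $(G',b',\mu')$ is equivalent to it if there are a basic $c\in G(\bF)$ and an isomorphism $G'\cong G_c$ under which
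\[
\mu'=\mu\qquad\mbox{and}\qquad\kappa_x(b')+\kappa_x(c)=\kappa_x(b)\quad\mbox{for all }x.
\]
\end{definition}

The second condition means that
\begin{equation}\label{eq:ch}
b'=h^{-1}\,b\,\sigma(h)\,c^{-1}\qquad\mbox{for some }h\in G(\bA).
\end{equation}
This is an equivalence relation, and it is compatible with passage to the adjoint datum $(G_{\rm ad},b_{\rm ad},\mu_{\rm ad})$.

\section{The moduli stack of shtukas with poles}

\subsection{Shtukas}

A {\it level} for $(G,b,\mu)$ is a smooth affine model $\cG$ of $G_{\bF}$ over $\overline X$, with connected fibres, such that $\bU=\cG(\bO)$ satisfies $b\,\sigma(\bU)\,b^{-1}=\bU$. A smooth affine model is determined by its $\bO$-points (\cite{BT}, 1.7), so we also call $\bU$ the level. For an effective divisor $I$ on $X$, the principal congruence subgroup $\bU(I)$ is again a level, obtained by dilatation. The {\it poles} are the places with $b_x\notin\bU_x$.

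For $g\in G(\bA)$ let $\cL(g)$ be the smooth affine model of the scheme $G_{\bF}$ with integral points $\bU g$. It arises from $\cG$ by regluing at finitely many points, and it is a bitorsor under the models with points $\bU$ and $g^{-1}\bU g$. For a $k$-scheme $S$ and a right $\cG$-torsor $\cE$ on $X\times S$ put $\cE g=\cE\times^{\cG}\cL(g)$. This torsor coincides with $\cE$ over a dense open subset of $X$, and canonically
\begin{equation}\label{eq:rules}
(\cE g)g'=\cE(gg'),\qquad \ta(\cE g)=(\ta\cE)\,\sigma(g).
\end{equation}

\begin{definition}
Let $S$ be a $Y$-scheme, with legs $z_1,\dots,z_r:S\to X$. A shtuka over $S$ is a $\cG$-torsor $\cE$ on $X\times S$ together with an isomorphism
\[
\varphi:(\ta\cE)\,b^{-1}\longrightarrow\cE
\]
outside the graphs of the legs, which is bounded by $\mu$. The stack of shtukas is denoted by $\Sht_{\bU}(G,b,\mu)$.
\end{definition}

The bound is the usual one. It is the closure, in the Beilinson--Drinfeld Grassmannian of $\cG$ over $Y$, of the orbit over $\eta$ on which the relative position at $z_i$ is $\mu_i$. If there are no poles, then $\cG$ descends to $X$ and we obtain the ordinary stack of $\cG$-shtukas.

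By the {\it generic fibre} $\Sht^\circ_{\bU}$ we mean the open part of the fibre over $\eta$ where the relative positions are exactly $\mu_i$. The stack of $\cG$-torsors is smooth \cite{He}, and its endomorphism $\cE\mapsto(\ta\cE)b^{-1}$ has zero differential. The standard argument (\cite{LRS}, section 4; \cite{HX}) therefore shows that $\Sht_{\bU}$ is a Deligne--Mumford stack locally of finite type and that $\Sht^\circ_{\bU}$ is smooth over $\eta$.

By (\ref{eq:rules}) we have morphisms
\begin{align*}
[g]&:\Sht_{\bU}(G,b,\mu)\stackrel{\sim}{\longrightarrow}\Sht_{g^{-1}\bU g}(G,g^{-1}b\sigma(g),\mu),&\cE&\mapsto\cE g,\\
\Fr_n&:\Sht_{\bU}(G,b,\mu)\longrightarrow\Sht_{\sigma^n(\bU)}(G,\sigma^n(b),\mu),&\cE&\mapsto{}^{\tau^n}\cE .
\end{align*}
To see that $[g]$ respects the bounds, trivialize $\cL(g)$ along the legs, locally on $Y$. This identifies the two group schemes there by an isomorphism which is generically inner. Hence it identifies the generic orbits and their closures. The maps $[g]$ with $g^{-1}b\sigma(g)=b$ are the {\it Hecke operators}.

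For sufficiently divisible $n$ we have $\sigma^n(\bU b)=\bU b$. Whenever this holds, $\cG$ and $\cL(b)$ descend to ${\mathbb F}_{q^n}$. Then the stack has a natural model over ${\mathbb F}_{q^n}$, with Frobenius endomorphism $\Fr_n$.

\subsection{Twists}

\begin{theorem}\label{thm:twist}
Let $(G,b,\mu)$ be a datum. For a basic $c\in G(\bF)$ and $h\in G(\bA)$ put $G'=G_c$ and $e=hc\,\sigma(h)^{-1}$, and define $b'$ by (\ref{eq:ch}).

\noi (a) For every level $\bU$ the group $\bU'=h^{-1}\bU h$ is a level for $(G',b',\mu)$, and $\cE\mapsto\cE h$ is an isomorphism of $Y$-stacks
\[
\Psi:\Sht_{\bU}(G,b,\mu)\stackrel{\sim}{\longrightarrow}\Sht_{\bU'}(G',b',\mu).
\]
It commutes with change of level and with Hecke operators, and it is defined over a finite field. If the second stack is defined over ${\mathbb F}_{q^n}$ as above, its Frobenius endomorphism satisfies
\begin{equation}\label{eq:frob}
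\Psi^{-1}\circ\Fr'_n\circ\Psi=[e_n^{-1}]\circ\Fr_n .
\end{equation}

\noi (b) Let $(\lambda_x)\in\bigoplus_x\pi_1(G)_{\Gamma_x}$. There exist $c,h$ with $\kappa_x(b')=\lambda_x$ for all $x$ if and only if $\sum_x\lambda_x=\kappa(b)$. One can then arrange that $b'_x=1$ whenever $\lambda_x=0$.

\noi (c) Suppose that $\bU$ comes from a model of $G$ over $X$. Let $a\in G(\bA)$ normalize $\bU$ and satisfy $\kappa(a)=\kappa(b)$. Then one can choose $c,h$ with $e=a^{-1}b$. In this case $b'=h^{-1}ah$, and $\bU'$ comes from a model of $G'$ over $X$.
\end{theorem}

\pf (a) The Frobenius pull-back of a torsor $\cE$, formed with respect to $G_c$, is $\ta\cE$ with the action $y*g=y\,c^{-1}gc$. Right translation by $c^{-1}$ identifies it with $(\ta\cE)c^{-1}$. Since $c^{-1}(bc^{-1})^{-1}=b^{-1}$, we get an identification
\[
\iota_c:\Sht_{\bU}(G,b,\mu)=\Sht_{\bU}(G_c,bc^{-1},\mu).
\]
Put $\Psi=\iota_c\circ[h]$. It commutes with change of level, and $\Psi\circ[g]=[h^{-1}gh]\circ\Psi$ for Hecke operators $[g]$. It is defined over ${\mathbb F}_{q^m}$ as soon as $c$, $\bU b$ and $\bU h$ are, and $c_m$ is central.

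Iterating, the $n$-fold Frobenius pull-back for $G_c$ is $({}^{\tau^n}\cE)c_n^{-1}$. This identification respects $\varphi$, because $c\,\sigma(c_n)=c_n\sigma^n(c)$. So $\Fr'_n\circ\iota_c=\iota_c\circ[c_n^{-1}]\circ\Fr_n$, and
\[
\Psi^{-1}\circ\Fr'_n\circ\Psi=[\sigma^n(h)\,c_n^{-1}h^{-1}]\circ\Fr_n=[e_n^{-1}]\circ\Fr_n .
\]

(b) The condition is necessary since $\kappa(c)=0$. If it holds, use (K1) to choose a basic $e$ with $\kappa_x(e)=\kappa_x(b)-\lambda_x$, taking $e_x=b_x$ whenever $\lambda_x=0$. Proposition \ref{prop:lg} provides $c$ and $h$, and $b'=h^{-1}be^{-1}h$.

(c) Here $\sigma(\bU)=\bU$, so $b$ and $e=a^{-1}b$ normalize $\bU$. Then $\Ad(e)\sigma$ preserves $\Lie\cG$, so $e$ is basic, and Proposition \ref{prop:lg} applies. Finally $\sigma_c(\bU')=h^{-1}e\bU e^{-1}h=\bU'$, so the model with points $\bU'$ descends to $X$.\fin

\subsection{Level structure at one place}\label{sub:level}

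Let $v$ be any place. Put $J_v=\{g\in G(\bF_v)\mid g^{-1}b_v\sigma(g)=b_v\}$ and $U_v=J_v\cap\bU$. The group $J_v$ acts on the tower $(\Sht^\circ_{\bU(nv)})_{n\ge0}$ by Hecke operators.

By Theorem \ref{thm:twist} (b) we can pass to an equivalent datum with $b_v=1$ without changing this tower. Then $J_v=G(F_v)$, the model $\cG$ descends to $\cO_v$, and the tower classifies $\varphi$-invariant trivializations of $\cE$ along $nv$. By Lang's theorem it is a pro-\'etale $U_v$-torsor over $\Sht^\circ_{\bU}$.

For $g\in J_v$, the quotient of the tower by $U_v\cap gU_vg^{-1}$ has two finite \'etale maps to $\Sht^\circ_{\bU}$. This is the Hecke correspondence $T_g$. We call it {\it unbounded} if the group generated by $U_v$ and $g$ has unbounded image in every $F_v$-simple factor of the adjoint group. For ${\rm GL}_d$ an example is $g={\rm diag}(\varpi_v,1,\dots,1)$.

Choose a compatible system of connected components in the tower. The automorphism group of a geometric point is finite and acts freely on the trivializations along the completion at $v$. So for large $n$ the $n$-th component is generically a scheme, with function field $K_n$. We call $\fF=\bigcup_nK_n$ a {\it modular function field at $v$} of the datum.

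\section{Generic shtukas}\label{sec:generic}

Put $H=G_{\rm ad}$. A datum is {\it non-degenerate} if in every $F$-simple factor of $H$ some $\mu_i$ is non-trivial. In this section all data are non-degenerate, and $b_v=1$ for a fixed place $v$.

Let $K$ be finitely generated over $\Fq$, with algebraic closure $L\supset k$. A {\it generic shtuka} $\xi$ over $K$ is a $K$-point of a model of $\Sht_{\bU}$ over a finite field, such that $\Spec Kk\to\Sht^\circ_{\bU}$ is the generic point of an \'etale chart. We freely replace $K$ by finite separable extensions. The tower at $v$ gives a homomorphism $\rho:\Gamma_K\to G(F_v)$, and hence $\bar\rho:\Gamma_K\to H(F_v)$. We put $\Delta=\Gamma_{Kk}$.

Over the Dedekind ring $F\otimes K$ the element $b$ plays no role, and $\varphi$ is an isomorphism $\ta\cE\to\cE$ away from the legs. Let $P$ be the $H$-torsor over $F_K$ induced by $\cE$. For a representation $V$ of $H$ over $F$ let $V_P$ be the associated $F_K$-vector space, with its $\sigma$-linear map $\varphi$.

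Let $F'\supseteq\tilde F$ be a finite Galois extension of $F$ which splits $G$. The closed points of $\Spec(F'\otimes L)$ are the $\Fq$-embeddings $w:F'\to L$. Those above $z_1,\dots,z_r$ are again called legs, and we may assume that they are $K$-rational. The $z_i$ are algebraically independent. Hence each orbit $\{w^{q^n}\}_{n\in\mathbb Z}$ is infinite and contains at most one leg. As $w$ runs through the legs above $z_i$, the relative position $\mu_w$ runs through the Galois conjugates of $\mu_i$. Non-degeneracy therefore means:

\begin{itemize}
\item[(N)] For each simple factor $H_j$ of $H_{F'}$ there is a leg $w$ such that $\mu_w$ has non-trivial component in $H_j$.
\end{itemize}

\subsection{Two lemmas}

\begin{lemma}\label{lem:prop}
Let $T$ be a normal noetherian scheme with a flat endomorphism $\sigma$ which is a homeomorphism. Let $\cE_1,\cE_2$ be torsors on $T$ under a smooth affine group, with generic isomorphisms $\varphi_i:\sigma^*\cE_i\to\cE_i$. Let $u:\cE_1\to\cE_2$ be a generic isomorphism with $u\varphi_1=\varphi_2\,\sigma^*u$. Consider an infinite $\sigma$-orbit of prime divisors, and suppose that outside one member of it both $\varphi_i$ are regular. Then $u$ is regular at every member.
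\end{lemma}

Here regular at $D$ means that the map extends to an isomorphism over the local ring of $D$.

\medskip
\pf By faithful flatness $\sigma^*u$ is regular at $D$ if and only if $u$ is regular at $\sigma(D)$. So, unless $D$ is the exceptional member, $u$ is regular at $D$ if and only if it is regular at $\sigma(D)$. As $u$ is regular at almost all divisors, we conclude by induction from both ends of the orbit.\fin

The next lemma is a form of the Serre--Tate theorem for shtukas (compare \cite{HX}).

\begin{lemma}\label{lem:def}
Let $R$ be a local artinian $L$-algebra with residue field $L$, and let $\cE_R$ be the constant deformation of $\cE_L$. Let $z$ be a leg with local parameter $t$. Let $\gamma$ be an automorphism of $\ta\cE_R$ over $R[[t]]$ which reduces to the identity. Then there are a homomorphism $s:K\to R$, which lifts $K\subset L$ and does not move the legs, and a $\varphi$-compatible generic isomorphism $s^*\cE\cong\cE_R$ lifting the identity, under which
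\[
\ta(s^*\cE)=\ta\cE_R,\qquad s^*\cE=\varphi\gamma\varphi^{-1}\,\cE_R\qquad\mbox{over }R[[t]].
\]
\end{lemma}

\pf Put $\gamma^{(0)}=\varphi\gamma\varphi^{-1}$ and $\gamma^{(j+1)}=\varphi\,\ta\gamma^{(j)}\varphi^{-1}$. Then $\gamma^{(j)}$ is an automorphism of $\cE_R$ on the punctured disc at $z^{q^j}$. It is trivial for large $j$, since a power of the Frobenius of $R$ factors through $L$. Reglue $\cE_R$ by all the $\gamma^{(j)}$. For the new torsor $\varphi$ is regular at $z^{q^j}$ for $j\geq 1$, and its relative position at $z$ is unchanged. We obtain an $R$-point of $\Sht^\circ_{\bU}$ which deforms $\xi$. It lifts to the \'etale chart and factors through its generic point. This gives $s$.\fin

\subsection{Tate modules}\label{sub:tate}

Let $\alpha:F_v\to E=k_0((\pi))$ be a finite extension, where $\Fq\subseteq k_0\subset K$, $\#k_0=q^N$ and $\alpha$ is $\Fq$-linear. Put $T=\Spec(E\otimes_{k_0}K)$. This is a localization of a smooth $E$-variety, and its function field $\cK$ is a dense subfield of $K((\pi))$.

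A representation $W$ of $H\otimes_\alpha E$ gives a vector bundle $\cW$ on $T$ with a generically defined semilinear map $\varphi^N$. By the definition of $\rho$ we have
\[
W=\big(\cW_{\cK}\otimes_{\cK}K^s((\pi))\big)^{\varphi^N}
\]
as Galois modules. A $\cG$-stable lattice in $W$ gives a $K[[\pi]]$-lattice on which $\varphi^N$ has an invertible matrix. By density this lattice has a basis in $\cW_{\cK}$. Lemma \ref{lem:period} of the appendix now yields:

\begin{itemize}
\item[(R)] In the field generated over $\cK$ by the coordinates of the vectors of $W$, every $\Gamma_K$-invariant element lies in $\cK$.
\end{itemize}

The following is a version of theorems of Taguchi, Tamagawa and Stalder \cite{Tag,Tam,St}. Neither it nor (R) uses that $\xi$ is generic. In particular it applies to the product of two shtukas.

\begin{proposition}\label{prop:tate}
Let $V$ be a representation of $H$ over $F$.

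\noi (a) We have $(V_P)^{\varphi}\otimes_FF_v=(V\otimes_FF_v)^{\Gamma_K}$.

\noi (b) Let $\ell\subset V\otimes_FF_v$ be a $\Gamma_K$-stable line. Then its span over $F_v\widehat\otimes K^s$ has a generator $y\in F_v\otimes_FV_P$. In particular $\varphi(y)\wedge y=0$.
\end{proposition}

\pf Apply (R) with $E=F_v$, once for each embedding of $k(v)$ in $K$. The product $\cK_v$ of the resulting fields $\cK$ is the total ring of fractions of $F_v\otimes_FF_K$. The ratios of the coordinates of a generator of $\ell$ are invariant. So (b) follows by clearing denominators.

For (a) let $y$ be a Galois invariant vector. By (R) it lies in $V_P\otimes\cK_v$. The ideal of all $f\in F_v\otimes_FF_K$ with $fy\in F_v\otimes_FV_P$ is non-zero. It is mapped into itself by $\sigma$, because $\varphi(y)=y$. Take a non-zero element $\sum e_i\otimes f_i$ of minimal length in this ideal, with $f_1=1$. Applying $\sigma-1$ shows that all $f_i$ lie in $F_K^\sigma=F$. So the element is a unit, and $y\in(F_v\otimes_FV_P)^\varphi=F_v\otimes_F(V_P)^\varphi$. The other inclusion is clear.\fin

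\subsection{Zariski density}

\begin{proposition}\label{prop:dense}
The groups $\bar\rho(\Gamma_K)$ and $\bar\rho(\Delta)$ are Zariski dense in $H_{F_v}$.
\end{proposition}

\pf Since $\Delta$ contains all commutators, it suffices to treat $\Gamma_K$. Suppose that its image is not dense. By Chevalley's theorem there are a representation $V$ over $F$ and a line in $V\otimes_F F_v$ which is stable under $\Gamma_K$ but not under $H$. Let $y$ be as in Proposition \ref{prop:tate} (b).

The vector $y$ is defined over a finitely generated $F$-subalgebra of $F_v$. Adjoin to this algebra the constant field of $K$, obtaining a domain $R_0$. It is separable over $F$, so its points with values in $F^s$ are dense. The ring $R_0\otimes_FF_K$ is a product of domains, each of which becomes a field at such a point. Specializing at a general point, we may assume that $y\in F'\otimes_FV_P$, with $F'$ as above, that $y\notin F'\otimes_F(V^H)_P$, and that $y$ is non-zero in every factor of $F'\otimes_FF_K$. Then $\varphi(y)=\lambda y$ with a unit $\lambda$.

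Let $\cV$ be the bundle on $\Spec(F'\otimes K)$ attached to $V$, and let $\cN\subset\cV$ be the line subbundle spanned by $y$. At a leg $w$ with parameter $t$ write $\varphi(\ta\cN)=t^{m_w}\cN$. We claim that
\begin{equation}\label{eq:sum}
\sum_w m_w=0.
\end{equation}
Consider the divisor of $\lambda$ on the complete curve of $F'$ over $L$. It has degree zero. The degree of its part above a place of $F'$ is the slope of $\cN$ at that place. This slope vanishes by (K2), because $b$ is basic and $H$ is adjoint. The remaining part has degree $\sum m_w$, since the divisors of $y$ and $\ta y$ on $\Spec(F'\otimes L)$ have equal degrees. This proves (\ref{eq:sum}).

Fix a leg $w$ and a generator $n$ of $\ta\cN$ at $w$. Let $R,\gamma,s$ be as in Lemma \ref{lem:def}. The lines $s^*\cN$ and $\cN_R$ are $\varphi$-stable and have the same reduction. Their pull-backs under a high power of Frobenius agree, so they agree generically. Hence $n$ also generates the direct summand $\ta(s^*\cN)$ of $\ta\cV_R$ at $w$. It follows that $\varphi(n)\in t^{m_w}s^*\cV$, that is,
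\begin{equation}\label{eq:gen}
\varphi(\gamma^{-1}n)\in t^{m_w}\cV_R .
\end{equation}
This is a closed condition on a finite jet of $\gamma$. It holds on all infinitesimal neighbourhoods of the identity in a smooth connected group. So it holds for every automorphism $\gamma$ of $\ta\cE$ over $L[[t]]$.

Choose trivializations at $w$ in which $\varphi=\mu_w(t)$, and let $W$ be the span of the $H(L)$-orbit of $n$ modulo $t$. By (\ref{eq:gen}) all weights of $\mu_w$ on $W$ are $\ge m_w$. Their sum is zero, as $H$ has no characters. Thus $m_w\le0$, and (\ref{eq:sum}) gives $m_w=0$ for all $w$. Consequently $\mu_w$ acts trivially on $W$. So does every simple factor in which $\mu_w$ has a non-trivial component.

Given $H_j$, choose $w$ as in (N). We have shown that $\ta\cN\to\ta(\cV/\cV^{H_j})$ vanishes at $w$. So $\cN\to\cV/\cV^{H_j}$ vanishes at $w^{1/q}$. Since $\varphi$ is regular at the points $w^{1/q^i}$ for $i\ge1$, this map vanishes at all of them. It is therefore zero on one component of $\Spec(F'\otimes L)$, and hence on all components, as $\sigma$ permutes them transitively. This holds for every $j$, so $y\in F'\otimes_F(V^H)_P$, a contradiction.\fin

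\subsection{Pairs of generic shtukas}

Let $\xi'$ be a generic shtuka for a second datum $(G',b',\mu')$, over the same field $K$ and with the same legs in $\tilde X$. Objects attached to $\xi'$ carry a prime.

\begin{lemma}\label{lem:emb}
Let $\alpha,\alpha':F_v\to E$ be continuous embeddings into a local field. Let $W$ be a finite-dimensional $E$-vector space with algebraic actions of $H\otimes_\alpha E$ and of $H'\otimes_{\alpha'}E$. Assume that the first is non-trivial and that both induce the same action of $\Gamma_K$. Then $\alpha'=\alpha^{p^n}$ for some $n\in\mathbb Z$.
\end{lemma}

\pf We may enlarge $E$. We may also replace $\alpha'$ by $\alpha'^{\,1/p^i}$, composing the action of $H'$ with a Frobenius isogeny. So we can assume that both embeddings are as in section \ref{sub:tate} and that $\alpha|_F$ extends to $F'$. We obtain two bundles $\cW,\cW'$ on $T$. Apply (R) to their direct sum. It shows that the identity of $W$ comes from an isomorphism $u:\cW_{\cK}\to\cW'_{\cK}$ commuting with $\varphi^N$.

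Choose a factor $H_j$ which acts non-trivially on $W$, and a leg $w$ as in (N). The map $\varphi^N$ has relative position $\mu_w$ at each of $w,w^q,\dots,w^{q^{N-1}}$. These points meet every component of $\Spec(F'\otimes K)$, and $T$ is faithfully flat over one such component. So there is a prime divisor $D$ of $T$ above one of them, and $\varphi^N$ is not regular on $\cW$ at $D$. The orbit of $D$ under $\sigma^N$ is infinite, and $\varphi^N$ is regular on $\cW$ at its other members.

If $\varphi^N$ were regular on $\cW'$ along the whole orbit, then so would be $u$, by Lemma \ref{lem:prop}. Then $\varphi^N$ would be regular on $\cW$ at $D$, which is false. So $D$ lies above a Frobenius translate of a leg also by way of $\alpha'$. In the perfect closure of the residue field of $D$ we therefore have
\[
\alpha|_F=z_i^{q^m},\qquad\alpha'|_F=z_l^{q^{m'}}
\]
for some $i,l$ and some $m,m'\in\mathbb Z$. This residue field is generated over $E$ by $K$, and its transcendence degree over $E$ is ${\rm trdeg}(K)-1$. If $i\ne l$, two algebraically independent elements of $K$ would become algebraic over $E$, which is impossible. So $i=l$ and $\alpha'=\alpha^{q^{m'-m}}$ on $F$. By continuity this holds on $F_v$.\fin

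We need two results of Pink (\cite{Pi}, Theorems 0.2 and 1.7).

\begin{itemize}
\item[(P1)] Let $H_a$ be finitely many absolutely simple adjoint groups over local fields $F_a$ of characteristic $p$. Let $\Gamma\subset\prod_aH_a(F_a)$ be a compact subgroup with Zariski dense image in each $H_a$. Then the indices can be partitioned into blocks $B$ with the following property. For each $B$ there are a local field $E_B$, an absolutely simple adjoint group $H_B$ over $E_B$ and, for $a\in B$, finite embeddings $E_B\to F_a$ and isogenies $H_B\otimes_{E_B}F_a\to H_a$. The group $\Gamma$ lies in the image of $\prod_BH_B(E_B)$. The closure of its commutator group is the image of an open subgroup of $\prod_BH_B^{\rm sc}(E_B)$.
\item[(P2)] An isogeny between absolutely simple adjoint groups is a power of Frobenius, followed by an isomorphism or by the non-standard isogeny, which divides Frobenius. Hence the kernels of such isogenies with a given source are totally ordered by inclusion.
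\end{itemize}

\begin{proposition}\label{prop:pair}
Suppose that $\bar\rho$ and $\bar\rho'$ have the same kernel on $\Delta$. Then there are an $H$-$H'$-bitorsor $\cL$ over $F$ and a $\varphi$-compatible isomorphism
\begin{equation}\label{eq:modular}
P'\cong P\times^H\cL,
\end{equation}
which is regular on $\Spec(F\otimes K)$. Moreover the two adjoint data are equivalent.
\end{proposition}

\pf Let $\Gamma$ be the image of $(\bar\rho,\bar\rho')$, and let $\cH$ be its Zariski closure in $(H\times H')_{F_v}$. This is a smooth group. By Proposition \ref{prop:dense} it maps onto both factors.

\medskip\noi{\it Step 1. The group $\cH$ contains no $F_v$-simple factor of $H\times H'$.}
Write these factors as ${\rm Res}_{F_a/F_v}H_a$ and apply (P1). The closed commutator group of $\Gamma$ lies in the image of $\Delta$. By hypothesis it meets $H\times1$ and $1\times H'$ trivially. So every block contains indices from both $H$ and $H'$.

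Let $a$ and $a'$ be such indices in one block $B$, and let $E$ be a compositum of $F_a$ and $F_{a'}$ over $E_B$. We obtain two embeddings $\alpha,\alpha':F_v\to E$. A high power of the Frobenius isogeny of $H_B\otimes E$ factors through both $H_a\otimes E$ and $H_{a'}\otimes E$. A non-trivial representation $W$ of its target thus satisfies the assumptions of Lemma \ref{lem:emb}. By symmetry we may suppose that $\alpha'=\alpha^{p^n}$ with $n\ge0$. Composing with a Frobenius isogeny, we can regard both actions on $W$ as representations of $(H\times H')\otimes_\alpha E$. They agree on $\Gamma$, hence on $\cH$. They do not agree on the factor with index $a$, nor on that with index $a'$. This proves the claim.

\medskip\noi{\it Step 2. The structure of $\cH$.}
The geometric points of $\cH\cap(H\times1)$ form a Galois stable normal subgroup of $H(\overline F_v)$. It is a product of $F_v$-simple factors, so it is trivial by Step 1. The same holds for $H'$. Thus both projections of $\cH$ are bijective on geometric points, and $\cH$ is connected and semisimple. Its centre maps to the centres of $H$ and $H'$, so $\cH$ is adjoint.

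Over $\overline F_v$ we can therefore number the simple factors so that $\cH=\prod_j\cH_j$ with $\cH_j\subset H_j\times H'_j$, where both projections of $\cH_j$ are isogenies. Their kernels have trivial intersection, so by (P2) one of them is trivial. Hence $\cH_j$ is the graph of an isogeny $H_j\to H'_j$ or $H'_j\to H_j$.

\medskip\noi{\it Step 3. Descent to $F$.}
Put $\cL=\Spec\cO(P\times P')^{\varphi}$. This is an $F$-scheme with an action of $H\times H'$, and it comes with an equivariant $\varphi$-invariant morphism $P\times P'\to\cL$. Proposition \ref{prop:tate} (a), applied to the regular representation, gives
\[
\cL\otimes_FF_v=\cH\backslash(H\times H')_{F_v},
\]
the quotient being affine by Step 2. In particular $\cL$ is a smooth homogeneous space.

\medskip\noi{\it Step 4. The isogenies are isomorphisms.}
Enlarge $F'$ so that it splits both groups and $\cL(F')\ne\emptyset$. The fibre of $P\times P'$ above a point of $\cL(F')$ is a $\varphi$-stable reduction to the stabilizer of that point. The stabilizer is a product of graphs as in Step 2. Suppose that one of the isogenies is not invertible. By symmetry we may write it as $\psi:H_j\to H'_j$.

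Let $\cE_j$ and $\cE'_j$ be the torsors under $H_j$ and $H'_j$ induced by $\xi$ and $\xi'$. The reduction gives a $\varphi$-compatible generic isomorphism $\psi_*\cE_j\cong\cE'_j$. By Lemma \ref{lem:prop} it is regular on $\Spec(F'\otimes K)$. Choose $w$ as in (N), and let $\nu\ne0$ be the component of $\mu_w$ in $H_j$. Then the component of $\mu'_w$ in $H'_j$ is $\psi\nu$.

Let $\Gr^\nu$ be the variety of modifications of type $\nu$ of $\ta\cE_j$ at $w$. It is smooth of dimension $\sum_{\beta>0}|\langle\beta,\nu\rangle|$, where $\beta$ runs through the positive roots. The isogeny $\psi$ maps it to the corresponding variety $\Gr^{\psi\nu}$ for $\ta\cE'_j$.

Let $s:K\to L[\epsilon]$ be a homomorphism which lifts $K\subset L$ and does not move the legs. Frobenius pull-backs of first order deformations are constant. So $s$ determines tangent vectors to $\Gr^\nu$ and to $\Gr^{\psi\nu}$, and the second is the image of the first. The tangent space of $\Gr^{\psi\nu}$ is spanned by the images of root vectors in $\Lie G'\otimes_F L[[t]]$. By Lemma \ref{lem:def}, applied to $\xi'$, each of its vectors therefore arises from some $s$. It follows that
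\[
\dim\Gr^{\psi\nu}\le\dim\Gr^\nu .
\]
On the other hand, the roots of $H'_j$ pull back to $q_\beta\beta$, where the $q_\beta$ are powers of $p$, constant on Weyl orbits and not all equal to $1$. Every Weyl orbit of roots spans the rational character space. Hence
\[
\dim\Gr^{\psi\nu}=\sum_{\beta>0}q_\beta|\langle\beta,\nu\rangle|>\dim\Gr^\nu,
\]
a contradiction.

\medskip\noi{\it Step 5. Conclusion.}
Now $\cH$ is the graph of an isomorphism. So $\cL$ is a bitorsor, and the morphism of Step 3 gives (\ref{eq:modular}). It is regular by Lemma \ref{lem:prop}.

By Steinberg's theorem (\cite{BS}, 8.6) there is a point $l\in\cL(\bF)$. Write $\sigma(l)=c^{-1}l$ with $c\in H(\bF)$. Then $c_n=1$ for some $n$, so $c$ is basic. The point $l$ identifies $H'$ with $H_c$. Over $F_L$ it identifies $P'$ with $P$, in such a way that $\varphi'(y)=\varphi(y)c^{-1}$. Regularity at the legs gives $\mu'_{\rm ad}=\mu_{\rm ad}$. By (K2) the classes of $\varphi$ and $\varphi'$ at a place $x$ are those of $b_{{\rm ad},x}$ and $b'_{{\rm ad},x}$. Thus $\kappa_x(b'_{\rm ad})+\kappa_x(c)=\kappa_x(b_{\rm ad})$ for all $x$.\fin

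\section{The classification of twists}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $(G,b,\mu)$ and $(G',b',\mu')$ be non-degenerate data with non-empty generic fibres. Consider the following conditions.

\noi (i) The data are equivalent.

\noi (ii) For some levels there is an isomorphism of the generic fibres over $\eta$ which extends to an isomorphism $T_g\cong T_{g'}$ of unbounded Hecke correspondences at one place $v$.

\noi (iii) For some place $v$, the data have modular function fields at $v$ which are isomorphic over $\eta$.

\noi (iv) The adjoint data are equivalent.

\noi Then (i) implies (ii) and (iii), and each of these implies (iv). For adjoint groups all four conditions are equivalent. Moreover every isomorphism as in (ii) or (iii) is modular: at generic points the two adjoint shtukas are related by a bitorsor as in (\ref{eq:modular}).
\end{theorem}

\pf By Theorem \ref{thm:twist} (a), condition (i) implies (iii) for every $v$. It implies (ii) because unbounded correspondences exist at almost all places.

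Assume (ii) or (iii). As in section \ref{sub:level} we may suppose that $b_v=1$ and $b'_v=1$. We shall produce a finitely generated extension $K_1$ of $k$, generic on \'etale charts of both stacks, such that $\bar\rho$ and $\bar\rho'$ have the same kernel on $\Delta=\Gamma_{K_1}$. Both shtukas then descend to a finitely generated field $K$ with $Kk=K_1$, and Proposition \ref{prop:pair} finishes the proof.

In case (iii) identify $\fF$ with $\fF'$. Let $K_1$ be the compositum of the two function fields of level $nv$, for large $n$. It is finite and separable over both. The field $\fF$ is the fixed field of the kernel of $\rho|_\Delta$, and also of $\rho'|_\Delta$. By Proposition \ref{prop:dense} the kernel of $\bar\rho|_\Delta$ is the preimage of the centre of ${\rm Gal}(\fF/K_1)$. The same holds for $\bar\rho'$.

In case (ii) let $K_1$ be the function field of any connected \'etale chart. We iterate the correspondence, as is done for curves in \cite{Kr}. The given isomorphism identifies each composite of copies of $T_g$ and its transpose with the corresponding composite for $T_{g'}$. The geometric fibre of such a composite consists of chains of cosets in $G(F_v)/U_v$. They start at $U_v$, and consecutive members have relative position $g^{\pm1}$. The group $\Delta$ acts on them through $\rho$. So the subgroup which acts trivially on all these fibres is $\rho^{-1}(C)$, where
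\[
C=\bigcap_{\lambda\in\Lambda}\lambda U_v\lambda^{-1},\qquad\Lambda=\langle U_v,g\rangle .
\]
The group $C$ contains the central elements of $U_v$. It remains to see that $C$ is central, for then $\rho^{-1}(C)$ is the kernel of $\bar\rho$.

Suppose that $C$ has non-trivial image $C_a$ in a factor $H_a(F_a)$. This image is compact. It is normalized by the Zariski dense image of $U_v$, so it is Zariski dense in $H_a$. Let $W$ be a non-trivial absolutely irreducible representation of $H_a$ over a finite extension $E$ of $F_a$. By Burnside's theorem the $\cO_E$-span of $C_a$ is a lattice in $\End W$. It is normalized by $\Lambda$. Since the conjugation map $H_a\otimes E\to{\rm GL}(\End W)$ is finite, $\Lambda$ has bounded image in $H_a(F_a)$. This contradicts the assumption on $T_g$.\fin

\subsection{Application to Drinfeld--Stuhler varieties}

Take $r=1$ and $\tilde F=F$. Let $(\cA,\infty)$ be as in the introduction. Fix a point of $\overline X$ above $\infty$, and let $\Pi_\infty$ generate the radical of $\cA\otimes k$ at that point. Locally free right $\cA$-modules of rank one are the same as $\cA^*$-torsors. Under this dictionary $\Ell^\infty_{\cA}\otimes_{k(\infty)}k$ is the stack of shtukas for
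\[
G=A^*,\qquad\cG=\cA^*,\qquad b=\sigma(\Pi_\infty)^{-1},\qquad\mu=(1,0,\dots,0).
\]
The bounds agree because the stack of special $\cA$-modules is flat over $X$ (\cite{Sp}, section 3.3). Over $\overline X-I$ the level $\bU(I)$ gives the level-$I$-structures of \cite{Sp}. We denote the resulting stack by $\overline{\Ell}{}^\infty_{\cA,I}$.

For a basic $c$ the group $G_c$ is the unit group of a central simple algebra $A_c$. The map $\kappa_x$ is the sum of the valuations of the reduced norm above $x$, and (compare \cite{Sp}, section 2.6)
\begin{equation}\label{eq:Ac}
\inv_x(A_c)=\inv_x(A)-\kappa_x(c)/d .
\end{equation}
If $\cA$ has index $d$ at $\fp$, then Theorem \ref{thm:twist} (c) with $a=\sigma(\Pi_{\fp})^{-1}$ gives the isomorphism of (\cite{Sp}, section 4.5). Formula (\ref{eq:frob}) describes the twist. For two rational poles and $n=1$, the operator $[e^{-1}]$ is $\cE\mapsto\cE(\frac1d\fp-\frac1d\infty)$.

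Now let $(\cB,\fp)$ be any second pair as in the introduction. We assume no relation between the pairs, and we allow $\fp=\infty$. Let $I,J$ be effective divisors. Let $v$ be a place outside $I$, $J$ and the two discriminants, and let $T_v$ be the correspondence given by ${\rm diag}(\varpi_v,1,\dots,1)$.

\begin{corollary}\label{cor:DS}
(a) If the generic fibres of $\overline{\Ell}{}^\infty_{\cA,I}$ and $\overline{\Ell}{}^{\fp}_{\cB,J}$ are isomorphic over $\bF$, compatibly with $T_v$, then (\ref{eq:inv}) holds.

\noi (b) Let $I$ be prime to both discriminants, for instance $I=0$. There is an isomorphism $\overline{\Ell}{}^\infty_{\cA,I}\cong\overline{\Ell}{}^{\fp}_{\cB,I}$ over $\overline X-I$, compatible with $T_v$ on the generic fibres, if and only if (\ref{eq:inv}) holds and $\Disc(\cA)=\Disc(\cB)$.
\end{corollary}

\pf We begin with the closed fibres. Let $\bar x\in\overline X-I$ lie above $x$, and let $m=e_x(\cA)$ be the index of $\cA$ at $x$. By (\cite{Sp}, sections 3.3 and 4.3) the stack has near $\bar x$, locally for the smooth topology, the equation $t_1\cdots t_m=\varpi_x$. The $t_i$ describe the action of the radical of $\cA$ on the cokernel of $\varphi$.

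We construct a point where all $t_i$ vanish. Choose a principal suborder of $\cA_x$ of index $d$. Let $u\in G(\bA)$ be concentrated at $\bar x$ and generate the radical of this suborder there. The element $ub$ normalizes a $\sigma$-stable order, so it is basic, and $\kappa(ub)=0$. By Proposition \ref{prop:lg} we can write $ub=g^{-1}\beta\sigma(g)$ with $\beta\in G(\bF)$. Put $\overline{\cA}=\cA\otimes k$. Then $(g\overline{\cA},\beta)$ is an elliptic sheaf with zero $\bar x$ and cokernel $\overline{\cA}/u\overline{\cA}$. The cokernel is killed by the radical $u^{d/m}\overline{\cA}$, as required.

Hence $e_x(\cA)$ is the largest number of branches of the fibre over $\bar x$ at any of its points. By flatness we also see that the generic fibre is non-empty.

(a) By Theorem \ref{thm:main} the adjoint data are equivalent. Lift the twisting element to $c\in G(\bF)$. An isomorphism between the adjoint groups of $B$ and $A_c$ comes from an isomorphism or, when $d\ge3$, from an anti-isomorphism of algebras. An anti-isomorphism does not preserve $\mu$. So $B\cong A_c$. Modulo $d$ we have $\kappa_x(c)\equiv\kappa_x(b)-\kappa_x(b')$, and this is the multiplicity of $x$ in $\fp-\infty$. Now (\ref{eq:Ac}) gives (\ref{eq:inv}).

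(b) Necessity follows from (a) and the count of branches. Sufficiency is the theorem of Spie{\ss} or, for $\fp=\infty$, Morita equivalence (\cite{Sp}, section 3.1). In both cases the isomorphism is of the form $\Psi$, so it respects $T_v$.\fin

\begin{remarks}\rm
(a) The Hecke correspondence cannot be omitted from Theorem \ref{thm:main} (ii) or from Corollary \ref{cor:DS} (a). Let $\infty,\fp,x$ be three rational points of $X={\mathbb P}^1$, and let $\theta$ be a coordinate with zero $x$ and pole $\infty$. A Drinfeld module of rank $d$ and generic characteristic with a level-$x$-structure is given by
\[
\phi_\theta(Z)=\theta Z\prod_{0\ne y\in\Fq^d}\big(1-Z/\lambda(y)\big),
\]
where $\lambda$ is an injective $\Fq$-linear form, unique up to a scalar. So the moduli space over $F$ is the complement of the $\Fq$-rational hyperplanes in ${\mathbb P}^{d-1}_F$. The same holds for the pole $\fp$. Here $A=B=M_d(F)$, and (\ref{eq:inv}) fails. We do not know whether $T_v$ can be omitted from the integral statement \ref{cor:DS} (b).

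\noi (b) Condition (iii) does not imply (i) in the presence of a centre. Take $X={\mathbb P}^1$, a rational point $\infty\neq v$ and the data $({\mathbb G}_m,\varpi_\infty^{-m},m)$ for $m\ge1$. They are pairwise inequivalent. The character $\rho$ for $m$ is the $m$-th power of that for $1$. So all $m$ prime to $p(q^{\deg v}-1)$ give the same modular function field.
\end{remarks}

\section{Appendix: bounded Laurent series}

Let $k_0$ be a finite field with $Q$ elements and $K$ a finitely generated extension of $k_0$. Put $E=k_0((\pi))$, and let $\cK\subset K((\pi))$ be the field of fractions of $E\otimes_{k_0}K$. For $f\in K^s((\pi))$ let $f^{(Q)}$ be obtained by raising the coefficients to the $Q$-th power. The ring of bounded series used below is due to Tamagawa (see \cite{St}).

\begin{lemma}\label{lem:period}
Let $M$ be a square matrix with entries in $\cK\cap K[[\pi]]$. Let $\cal Q$ be the field generated over $\cK$ by the coordinates of all solutions of $f^{(Q)}=Mf$ over $K^s((\pi))$. Then ${\cal Q}\cap K((\pi))=\cK$.
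\end{lemma}

\pf We may assume that $K$ is infinite. Choose a normal projective model $Z$ of $K$. Say that a series is {\it bounded} by a divisor $C=\sum c_DD$ on $Z$ if $w(a)\ge-c_D$ for all its coefficients $a$, all prime divisors $D$, and all extensions $w$ of $\ord_D$ to $K^s$. The series bounded by some divisor form a ring, which contains $E\otimes_{k_0}K$.

Write $M=M'/\delta$, where $\delta$ and the entries of $M'$ lie in $k_0[[\pi]]\otimes_{k_0}K$ and $\delta(0)\ne0$. Solving separable equations recursively, we find a unit $s\in K^s[[\pi]]$ with $s^{(Q)}=\delta s$. If $f^{(Q)}=Mf$, then $f'=sf$ satisfies $f'^{(Q)}=M'f'$. Suppose that $M'$ is bounded by $C\ge0$. Let $m$ be the least value of $w$ on the coefficients of $f'$ up to a given order. The equation gives $Qm\ge m-c_D$, so $m\geq -c_D$. Thus $f'$ is bounded, and for the same reason so is $s$. Every element of $\cal Q$ is therefore a quotient of two bounded series.

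Let $y=f/g\in K((\pi))$ with $f$ and $g$ bounded by $C$, and suppose that $y\notin\cK$. Choose an ample divisor $D_0$, and put $h(n)=\dim_{k_0}H^0(Z,nD_0)$ and $V_n=E\otimes_{k_0}H^0(Z,nD_0)$. Then $W_n=V_n+yV_n$ has dimension $2h(n)$ over $E$. The lattice $W_n\cap K[[\pi]]$ reduces modulo $\pi$ to a $k_0$-subspace of $K$ of the same dimension. Its non-zero elements are leading coefficients of elements of $W_n$.

Every element of $W_n$ is the quotient by $g$ of a series bounded by $nD_0+C$. The inverse of the leading coefficient of $g$ is bounded by some divisor $C'$. So this subspace lies in $H^0(Z,nD_0+C+C')$. We obtain
\[
2h(n)\le h(n+n_0)
\]
for a fixed $n_0$ and all $n$. This is impossible, since $h(n)$ is a non-zero polynomial for large $n$.\fin

\end{document}
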